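\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmax}{arg\,max}

\newcommand{\Cb}{{\sf C}^{\rm bicm}}
\newcommand{\Igmi}{I_{\rm gmi}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bv}{{\boldsymbol b}}
\newcommand{\yv}{{\boldsymbol y}}
\newcommand{\Bm}{{\boldsymbol B}}
\newcommand{\Ym}{{\boldsymbol Y}}
\newcommand{\zero}{{\boldsymbol 0}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}

\title{Bit-Interleaved Coded Modulation without\\ Random Codebooks: A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martinez, Guill\'en i F\`abregas, Caire and Willems proved that the classical
decoder for bit-interleaved coded modulation (BICM) achieves the BICM capacity
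with no need for an infinite interleaver. We give an elementary proof of this
theorem which uses no ensemble of codebooks. When a word is sent uncoded, the
bit metrics confine it, with high probability, to a list of at most $L$ words.
Such a list meets at most $L$ cosets of any subspace, so a code can be doubled
repeatedly by adjoining a coset that is rarely met. The only result quoted is
the weak law of large numbers. The codes obtained are cosets of binary linear
codes, and they work with both maximum-metric and threshold decoding. The same
argument gives the generalized mutual information and the random coding
exponent for general bit metrics.
\end{abstract}

\section{Introduction}

Zehavi's bit-interleaved coded modulation (BICM) \cite{zehavi} uses a binary
code with a constellation of $2^m$ points. Its decoder scores the $m$ label
bits of each symbol separately. Caire {\em et al.} \cite{caire} assumed an
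interleaver of infinite length, under which these bits see independent
channels, and obtained the rate $\sum_{j=1}^m I(B_j;Y)$, now called the BICM
capacity.

Martinez {\em et al.} \cite[Theorem~1]{martinez} showed that the assumption can
be dropped. They gave one proof by typical sequences and another through the
error exponents and generalized mutual information (GMI) of mismatched decoding
\cite{kaplan,merhav}. The shortest proofs known to us are the later ones of
B\"ocherer \cite{bocherer} and of Scarlett {\em et al.}
\cite[Sec.~2.6.4]{scarlett}, which apply Markov's inequality and the law of
large numbers to a random codebook. Molina and Guill\'en i F\`abregas
\cite{molina} recently followed the same route for stochastic decoders. Ingber
and Feder \cite{ingber} reached the BICM capacity with a modified, dithered
scheme, taking capacity-achieving binary codes as given.

Here we replace the random codebook by the observation that $L$ points meet at
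most $L$ disjoint sets. The ideas around this step are classical. The list of
plausible inputs is Shannon's \cite{shannon}. Greedy code construction goes
back to Gilbert \cite{gilbert}, Varshamov \cite{varshamov} and Feinstein
\cite{feinstein}; ours is closest to Varshamov's, with a random list in place
of the Hamming ball. Linear and coset codes were shown to achieve the
uniform-input mutual information by Elias \cite{elias} and Gallager
\cite[Sec.~6.2]{gallager}, and were studied under mismatch by Merhav and
B\"ocherer \cite{merhavbocherer}, in each case by averaging over an ensemble.
Recovering a word from its coset and a noisy observation is the syndrome method
described by Wyner \cite{wyner}. The normalized metric is read as a probability
distribution in \cite[Sec.~4.2]{bocherer}. Our contribution is the proof
assembled from these ideas, which we have not seen elsewhere.

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:main} contains the
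whole proof of the theorem, followed by a comparison with the earlier proofs.
Section~\ref{sec:gmi} recovers the conclusions of the second proof in
\cite{martinez}, namely the value of the GMI and the error exponent.
Section~\ref{sec:conclusions} concludes.

\section{Channel Model and Coset Codes}
\label{sec:model}

\subsection{Channel Model}

A memoryless channel with transition density $p(y|x)$ is used $N$ times. The
output may be discrete or continuous, and it includes any fading coefficient
known at the receiver. The input alphabet $\Xc$ is labeled by an arbitrary
bijection $\mu:\{0,1\}^m\to\Xc$, and $b_j(x)$ is bit $j$ of the label of $x$.
Logarithms are in base two.

Let $B_1,\dotsc,B_m$ be independent fair bits, and let $Y$ be the output
produced by $X=\mu(B_1,\dotsc,B_m)$. The {\em BICM capacity} is
\begin{equation}\label{eq:cbicm}
\Cb=\sum_{j=1}^m I(B_j;Y)=m-\sum_{j=1}^m H(B_j|Y).
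\end{equation}

\subsection{Codes and Decoder}

Put $n=mN$. A word $\bv=(b_{k,j})\in\FF_2^n$ is transmitted as the symbols
$\mu(b_{k,1},\dotsc,b_{k,m})$, $k=1,\dotsc,N$. A code is a set
$\Cc\subseteq\FF_2^n$, and its rate is $\frac1N\log|\Cc|$. A {\em coset code}
of dimension $K$ is a translate of a $K$-dimensional subspace. We include no
interleaver. Any prescribed permutation of the $n$ bits can be accommodated by
applying its inverse to the code.

Given the output $\yv=(y_1,\dotsc,y_N)$, the {\em BICM decoder} returns
\begin{equation}\label{eq:decoder}
\hat\bv=\argmax_{\bv\in\Cc}\ \prod_{k=1}^N\prod_{j=1}^m q_j(b_{k,j},y_k),
\end{equation}
with the bit metrics
\begin{equation}\label{eq:metric}
q_j(b,y)=\sum_{x:\,b_j(x)=b}p(y|x).
\end{equation}
We write $P_e(\Cc)$ for its error probability with equiprobable codewords,
counting ties as errors.

Dividing each bit metric by a factor that does not depend on the bit gives the
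posterior probability
\begin{equation}\label{eq:pi}
\pi_j(b|y)=\frac{q_j(b,y)}{q_j(0,y)+q_j(1,y)}=\Pr\{B_j=b\,|\,Y=y\}.
\end{equation}
Outputs for which the denominator vanishes have probability zero and are
ignored. Thus the decoder \eqref{eq:decoder} maximizes
\begin{equation}\label{eq:Q}
Q(\bv|\yv)=\prod_{k=1}^N\prod_{j=1}^m \pi_j(b_{k,j}|y_k).
\end{equation}
In general $Q(\cdot|\yv)$ is not the true posterior of the transmitted word. It
is, however, a product of $n$ distributions on $\{0,1\}$, so it sums to one
over $\FF_2^n$.

\section{Achievability of the BICM Capacity: Counting Cosets}
\label{sec:main}

\subsection{The coding theorem}

Following \cite{martinez}, we call $R$ achievable if, for each $\epsilon>0$ and
all large $N$, some code has rate at least $R-\epsilon$ and error probability
at most $\epsilon$. The rate zero is trivially achievable.

\begin{theorem}\label{thm:main}
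The rate $\Cb$ is achievable with the BICM decoder. More precisely, if
$0<R<\Cb$, there are coset codes $\Cc_N$ of dimension $K=\lceil NR\rceil$ such
that $P_e(\Cc_N)\to0$ as $N\to\infty$.
\end{theorem}

\begin{IEEEproof}
Write $R=\Cb-2\delta$ and set $L=2^{N(m-\Cb+\delta)}$. Note that $K\le n$. Send
a uniformly distributed word $\Bm\in\FF_2^n$ without coding, and let $\Ym$ be
the output. Since $Q(\cdot|\Ym)$ sums to one, the list
\begin{equation}\label{eq:list}
\Lc=\{\bv\in\FF_2^n:\ Q(\bv|\Ym)\ge 1/L\}
\end{equation}
has at most $L$ words. By \eqref{eq:Q}, $-\log Q(\Bm|\Ym)$ is a sum of $N$
i.i.d.\ nonnegative terms, one per symbol, each with mean
$\sum_jH(B_j|Y)=m-\Cb$. The weak law of large numbers therefore gives
$\Pr\{\Bm\notin\Lc\}\to0$.

Say that a set $A\subseteq\FF_2^n$ is {\em hit} if $\Bm+A$ meets $\Lc$.
Starting from $V_0=\{\zero\}$, we construct fixed subspaces $V_i$ of dimension
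$i=1,\dotsc,K$. The subspace $V_{i-1}$ has $2^{n-i+1}-1\ge2^{n-i}$ cosets other
than itself. They are disjoint, so in every outcome at most $L$ of them are
hit. Their probabilities of being hit thus add up to at most $L$, and one of
them, $A_i$, satisfies
\begin{equation}\label{eq:pigeon}
\Pr\{A_i\text{ is hit}\}\le L\,2^{i-n}.
\end{equation}
Let $V_i=V_{i-1}\cup A_i$, which is again a subspace because the field is
$\FF_2$.

Let $\Ec$ be the event that $\Bm$ fails to be the one and only listed word in
its coset $\Bm+V_K$. Since $V_K\setminus\{\zero\}=A_1\cup\dots\cup A_K$, this
happens only if $\Bm\notin\Lc$ or some $A_i$ is hit. Using $K\le NR+1$, we
obtain
\begin{equation}\label{eq:final}
\Pr\{\Ec\}\le\Pr\{\Bm\notin\Lc\}+\sum_{i=1}^K L\,2^{i-n}
\le\Pr\{\Bm\notin\Lc\}+4\cdot2^{-N\delta}\ \longrightarrow\ 0.
\end{equation}

The cosets of $V_K$ partition $\FF_2^n$, so one of them, $\Cc_N$, has
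$\Pr\{\Ec\,|\,\Bm\in\Cc_N\}\le\Pr\{\Ec\}$. Given $\Bm\in\Cc_N$, the word $\Bm$
is an equiprobable codeword of $\Cc_N$. Unless $\Ec$ occurs, it is the only
codeword with $Q\ge1/L$, and the decoder returns it. Hence
$P_e(\Cc_N)\le\Pr\{\Ec\}\to0$.
\end{IEEEproof}

The bits of one symbol may be arbitrarily dependent given the output. This
never matters, because they enter a single term of the sum $-\log Q(\Bm|\Ym)$,
and only the mean of that term is used.

The proof also covers the threshold decoder of \cite[Sec.~III]{martinez}.
Indeed, $\bv\in\Lc$ is equivalent to
\begin{equation}
\frac1N\sum_{k=1}^N\sum_{j=1}^m\log\frac{\pi_j(b_{k,j}|Y_k)}{1/2}\ \ge\ \Cb-\delta,
\end{equation}
which is the test applied there, with $\delta$ in place of $3m\epsilon$.
Outside $\Ec$, the transmitted codeword alone passes it.

\subsection{Comparison with the random coding proofs}

Of the tools in \cite{martinez}, the proof above needs neither the jointly
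typical set and its entropy constraints, nor Gallager's function and its
derivative, nor the GMI.

The shorter proofs \cite{bocherer,scarlett} start by drawing $2^K$ independent
codewords. They single out one message, condition on its codeword and on the
output, and use the independence of the other codewords, together with Markov's
inequality, to bound the chance that one of them wins. They then apply the law
of large numbers and extract a code from the ensemble. Finally, the resulting
rate is evaluated for the metric \eqref{eq:metric}. If a linear code is wanted,
as it is in practice, one must also pass to a random generator matrix and check
that the codewords are pairwise independent.

Our proof keeps the law of large numbers, and the count $|\Lc|\le L$ does the
work of Markov's inequality. What it removes is the ensemble, along with every
independence argument about codewords. The only random experiment is one
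uncoded transmission. The code is found by the pigeonhole principle, and it is
a coset code with no further work. The saving over \cite{bocherer,scarlett} is
in these tools rather than in the number of lines, since a tightly written
ensemble proof is also short. Neither method gives an efficient construction.

\section{General Bit Metrics: Generalized Mutual Information and Error Exponents}
\label{sec:gmi}

In this section the decoder \eqref{eq:decoder} uses any nonnegative bit metrics
such that $q_j(B_j,Y)>0$ almost surely. Examples are \eqref{eq:metric} and the
max-log metric $q_j(b,y)=\max_{x:\,b_j(x)=b}p(y|x)$. For $s>0$, let
\begin{equation}
\pi_{j,s}(b|y)=\frac{q_j(b,y)^s}{q_j(0,y)^s+q_j(1,y)^s},
\end{equation}
and define $Q_s$ by \eqref{eq:Q} with $\pi_{j,s}$ in place of $\pi_j$. As
before, $Q_s(\cdot|\yv)$ sums to one and orders the words as the decoder does.
The symbol metric is $q(x,y)=\prod_jq_j(b_j(x),y)$. The distributive law gives
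$\sum_{x'}q(x',y)^s=\prod_j\bigl(q_j(0,y)^s+q_j(1,y)^s\bigr)$, and so
\begin{equation}\label{eq:Z}
Z_s:=\frac{q(X,Y)^s}{2^{-m}\sum_{x'}q(x',Y)^s}=\prod_{j=1}^m2\,\pi_{j,s}(B_j|Y).
\end{equation}

\subsection{Generalized mutual information}

The GMI for uniform inputs is $\Igmi=\sup_{s>0}\Igmi(s)$, where
$\Igmi(s)=\EE[\log Z_s]\in[-\infty,m]$. Formula \eqref{eq:gmi} and
Corollary~\ref{cor:gmi} below are Theorem~2 and Corollary~1 of \cite{martinez}.
The short calculations behind them are essentially the ones given there.

\begin{theorem}\label{thm:gmi}
The GMI of the BICM decoder is
\begin{equation}\label{eq:gmi}
\Igmi=\sup_{s>0}\ \sum_{j=1}^m
\EE\left[\log\frac{q_j(B_j,Y)^s}{\frac12\bigl(q_j(0,Y)^s+q_j(1,Y)^s\bigr)}\right].
\end{equation}
If $0<R<\Igmi$, there are coset codes of dimension $\lceil NR\rceil$ whose
error probability tends to zero.
\end{theorem}

\begin{IEEEproof}
Taking logarithms and expectations in \eqref{eq:Z} gives \eqref{eq:gmi}. Choose
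$s$ with $R<\Igmi(s)$. By \eqref{eq:Z}, $-\log Q_s(\Bm|\Ym)$ is a sum of $N$
i.i.d.\ nonnegative terms with finite mean $m-\Igmi(s)$. The proof of
Theorem~\ref{thm:main} now applies with $Q_s$ and $\Igmi(s)$ in place of $Q$
and $\Cb$.
\end{IEEEproof}

\begin{corollary}\label{cor:gmi}
With the bit metrics \eqref{eq:metric}, $\Igmi=\Igmi(1)=\Cb$.
\end{corollary}

\begin{IEEEproof}
Here $\pi_{j,1}=\pi_j$ is the posterior of $B_j$, so
$\Igmi(1)=m-\sum_jH(B_j|Y)=\Cb$. For any $s>0$, Jensen's inequality gives
\begin{equation}
\Igmi(s)-\Igmi(1)
\le\sum_{j=1}^m\log\EE\left[\frac{\pi_{j,s}(B_j|Y)}{\pi_j(B_j|Y)}\right]\le0,
\end{equation}
because the conditional mean of the ratio given $Y$ is at most
$\sum_b\pi_{j,s}(b|Y)=1$.
\end{IEEEproof}

\subsection{Error exponent}

The generalized Gallager function of \cite{kaplan,martinez} is
$E_0(\rho,s)=-\log\EE[Z_s^{-\rho}]$. To attain it, we cut the list at the
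metric of the transmitted word instead of at a fixed threshold.

\begin{theorem}\label{thm:exp}
For every $N$ and every $1\le K\le n$, there is a coset code $\Cc$ of rate
$R=K/N$ such that, for all $0\le\rho\le1$ and $s>0$,
\begin{equation}\label{eq:exp}
P_e(\Cc)\le K\,2^{-N(E_0(\rho,s)-\rho R)}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $\Sc$ be the set of words in $\FF_2^n$ whose metric at $\Ym$ is at least
that of $\Bm$. Repeat the construction in the proof of Theorem~\ref{thm:main},
calling $A$ hit if $\Bm+A$ meets $\Sc$. At each step there are at least
$2^{n-K}$ candidate cosets, and at most $|\Sc|$ of them are hit. The expected
fraction of candidates that are hit is therefore at most
\begin{equation}
\eta=\EE\bigl[\min\{1,\,2^{K-n}|\Sc|\}\bigr],
\end{equation}
and we choose $A_i$ with $\Pr\{A_i\text{ is hit}\}\le\eta$. Decoding within
$\Bm+V_K$ fails only if some $A_i$ is hit. Hence some coset $\Cc$ of $V_K$ has
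$P_e(\Cc)\le K\eta$.

Since $Q_s(\cdot|\Ym)$ sums to one, $|\Sc|\le1/Q_s(\Bm|\Ym)$. By \eqref{eq:Z},
$2^nQ_s(\Bm|\Ym)$ is a product of $N$ independent copies of $Z_s$. With
$\min\{1,u\}\le u^\rho$ for $u>0$, we get
\begin{equation}
\eta\le2^{\rho K}\,\EE\bigl[(2^nQ_s(\Bm|\Ym))^{-\rho}\bigr]
=2^{\rho K}\bigl(\EE[Z_s^{-\rho}]\bigr)^N,
\end{equation}
and \eqref{eq:exp} follows.
\end{IEEEproof}

The bound \eqref{eq:exp} is $K$ times the random coding bound in
\cite[Sec.~IV-A]{martinez}. As $K\le mN$, the error exponent is the same, and
so is the generalized cutoff rate $\sup_{s>0}E_0(1,s)$.

\section{Conclusions}
\label{sec:conclusions}

We have derived the achievability of the BICM capacity from the weak law of
large numbers and the pigeonhole principle. The bit metrics leave about
$2^{N\sum_jH(B_j|Y)}$ candidates for an uncoded word, and a subspace can be
doubled at negligible cost for as long as its cosets greatly outnumber these
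candidates. The doubling can therefore continue up to any rate below
$m-\sum_jH(B_j|Y)=\Cb$. With other bit metrics the same construction achieves
the GMI, and with a list of variable size it attains the random coding
exponent.

\end{document}
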